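\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=450pt,totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\re}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

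\title{Sharp Uniqueness for Differential Equations\\ with a Difference Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street proved uniqueness for a class of ill-posed systems modeled on
\[
\partial_t f(t,x)=\frac{P(f(t,x))-P(f(t,0))}{x},\quad x>0,
\]
assuming that $P$ is a polynomial, that $f(\cdot,0)\in C^2$, and that the linearization along $f(\cdot,0)$ can be regularly diagonalized with positive eigenvalues. We find the regularity which is really needed. If the resonances among the eigenvalues have order at most $N$, uniqueness holds for $f(\cdot,0)\in W^{s,1}$ with $s=2-\frac{1}{2N-1}$, and $P$ may be real analytic. For each $N$, we show by example that no smaller exponent works. In particular, scalar equations have uniqueness when $f(\cdot,0)$ is absolutely continuous, and some scalar equations in the class lose it when $f(\cdot,0)$ is only H\"older continuous of every order less than one.
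\end{abstract}

\section{Introduction}
How regular must a solution of a differential equation with a difference quotient be, if it is to be determined by its initial value? These equations were introduced by Street \cite{Str17} as a common framework for several inverse problems. The regularity at issue is that of the function $a(t)=f(t,0)$, which we call the \emph{trace} of the solution $f(t,x)$. Two examples show what to expect.

\begin{example}[One equation]\label{ExScalar}
Consider continuous solutions of
\begin{equation}\label{EqnScalar}
\partial_t f(t,x)=\frac{P(f(t,x))-P(f(t,0))}{x},\quad x>0,
\end{equation}
with $P'(f(t,0))>0$. By \cite[Theorem 2.5]{Str17}, if $P$ is a polynomial, two such solutions with $C^2$ traces and the same initial value are equal. We obtain the same conclusion for absolutely continuous traces and for every real analytic $P$.
\end{example}

\begin{example}[A resonance]
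Consider a solution of the system
\[
x\partial_t f_1=f_1-f_1(t,0),\qquad x\partial_t f_2=\mu\,(f_2-f_2(t,0))-(f_1^2-f_1(t,0)^2)
\]
on a time interval where its trace vanishes. There $f_1=e^{t/x}W(x)$. For $\mu\neq2$ the second equation has the particular solution $f_1^2/(\mu-2)$, while for $\mu=2$ this is replaced by $-tf_1^2/x$. If we view functions of $x$ as Laplace transforms $\int_0^\infty e^{-w/x}u(w)\,dw$, the factor $1/x$ is a derivative in $w$. Thus arithmetic relations among eigenvalues cost regularity.
\end{example}

Our results concern systems
\[
\partial_t f(t,x)=\frac{P(t,x,f(t,x),f(t,0))-P(t,0,f(t,0),f(t,0))}{x},\quad x>0,
\]
where $P(t,x,y,z)$ is analytic in $y\in\R^m$ and is a Laplace transform in $x$. The matrix $d_yP(t,0,a(t),a(t))$ is assumed to be regularly diagonalizable, with eigenvalues $\lambda_j(t)>0$. Let $N$ be an upper bound for $|\alpha|$ in all relations $\lambda_i(t)=\sum_j\alpha_j\lambda_j(t)$, $\alpha\in\N^m$. Informally, we prove the following.
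\begin{itemize}
\item (Uniqueness) A solution with trace in $W^{2-\frac1{2N-1},1}$ is determined, among such solutions, by its initial value. The exponents are $1,\frac53,\frac95,\ldots$. See Theorem \ref{ThmUnique}.
\item (Stability) If two initial values agree up to $O(e^{-\ell/x})$, the traces agree for as long as $\int_0^t\max_j\lambda_j\le \ell$. See Theorem \ref{ThmStable}.
\item (Sharpness) For each $N$, uniqueness can fail for traces which are $C^s$ for every $s<2-\frac{1}{2N-1}$. See Theorem \ref{ThmSharp}.
\end{itemize}

As in \cite{Sim99,Str17}, we invert the Laplace transform and obtain a transport equation with convolution terms. For rough traces these terms lose a derivative. We remove all but the resonant ones with a Poincar\'e--Dulac normal form. The resonant terms are triangular, so they can be handled by assigning a different Sobolev exponent to each component. A linear coupling between components with different exponents remains. Such components travel at different speeds, and this gives enough smoothing to close the estimates.

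\subsection{Selected Notation}
\begin{itemize}
\item $\N=\{0,1,2,\ldots\}$, $e_i$ is the $i$th basis vector, and a dot denotes $\partial_t$.
\item On an interval, $W^{0,1}=L^1$, and $W^{1,1}$ consists of the absolutely continuous functions. For $0<s<1$, $u\in W^{s,1}$ means $u\in L^1$ and $\iint|u(t)-u(t')|\,|t-t'|^{-1-s}\,dt\,dt'<\infty$. For $0\le s\le 1$, $u\in W^{1+s,1}$ means $u\in W^{1,1}$ and $\dot u\in W^{s,1}$. On a compact interval, the H\"older space $C^{s'}$ is contained in $W^{s,1}$ when $s'>s$.
\item $A\lesssim B$ stands for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. In $O(e^{-c/x})$, $c$ is some positive constant, which may change from line to line.
\end{itemize}

\section{Statement of Results}
Fix integers $m,N\ge1$, numbers $\epsilon_0,\epsilon_1,\epsilon_2>0$, and
\[
0\le\theta\le\frac1{2N-1},\qquad \beta:=(N-1)\theta .
\]
Let $\Omega\subseteq\C^m$ be open, let $V=\Omega\cap\R^m$, and let $U\subseteq V$ be open. Let $\sH$ be the real Banach space of bounded holomorphic maps $\Omega\to\C^m$ which send $V$ into $\R^m$. For $t\in[0,\epsilon_1]$, $y\in\Omega$, and $z\in U$, set
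\[
P(t,x,y,z)=P_0(t,y,z)+\int_0^{\epsilon_2}e^{-w/x}K(t,w,y,z)\,dw,\qquad P(t,0,y,z)=P_0(t,y,z).
\]
Regarding $P_0$ and $K$ as $\sH$-valued functions of the variables other than $y$, we assume:
\begin{enumerate}[(i)]
\item $P_0$ and $K|_{w=0}$ are $C^1$ in $(t,z)$.
\item $K$, $\partial_wK$, and $\partial_w^2K$ are continuous in $(t,w,z)$.
\item $K$ is Lipschitz in $z$ on compact subsets of $U$, uniformly in $(t,w)$. If $\beta>0$, so is $\partial_wK$.
\end{enumerate}
Let $G\in C([0,\epsilon_1]\times[0,\epsilon_0]\times V\times U;\R^m)$. We assume that, uniformly on compact sets, $G$ is Lipschitz in $y$ and is $O(e^{-\gamma/x})$ for each $\gamma<\epsilon_2$. A \emph{solution} is a function $f\in C([0,\epsilon_1]\times[0,\epsilon_0];V)$ whose trace $a=f(\cdot,0)$ takes values in $U$ and which satisfies
\begin{equation}\label{EqnMain}
\partial_tf(t,x)=\frac{P(t,x,f(t,x),a(t))-P_0(t,a(t),a(t))}{x}+G(t,x,f(t,x),a(t)),\quad x>0.
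\end{equation}

\begin{defn}
The \emph{resonance order} of $\mu\in(0,\infty)^m$ is the largest $|\alpha|$ such that $\alpha\in\N^m$ and $\alpha\cdot\mu=\mu_i$ for some $i$. It lies between $1$ and $\max_j\mu_j/\min_j\mu_j$.
\end{defn}

\begin{defn}\label{DefnAdmissible}
Given $a:[0,\epsilon_1]\to U$, put $\sM(t)=d_yP_0(t,a(t),a(t))$. We call $a$ \emph{admissible} if:
\begin{enumerate}[(a)]
\item $a\in W^{2-\theta,1}$.
\item There is $R\in W^{1+\beta,1}$, with values in the invertible real matrices, such that
\[
R(t)\sM(t)R(t)^{-1}=\Lambda(t)=\diag(\lambda_1(t),\ldots,\lambda_m(t)),\qquad\lambda_j(t)>0,
\]
and $(\lambda_1(t),\ldots,\lambda_m(t))$ has resonance order at most $N$ for every $t$.
\end{enumerate}
\end{defn}

\subsection{Uniqueness and Stability}
\begin{thm}[Uniqueness]\label{ThmUnique}
Let $f_1,f_2$ be solutions of \eqref{EqnMain} with admissible traces. If $f_1(0,\cdot)=f_2(0,\cdot)$, then $f_1=f_2$.
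\end{thm}

\begin{thm}[Stability]\label{ThmStable}
Let $f_1,f_2$ be solutions of \eqref{EqnMain} with admissible traces $a_1,a_2$, and let $\lambda_j$ be the eigenvalues belonging to $a_1$. Suppose $0<\ell\le\epsilon_2$ and $f_1(0,x)-f_2(0,x)=O(e^{-\gamma/x})$ for each $\gamma<\ell$. Then $a_1(t)=a_2(t)$ for every $t\in[0,\epsilon_1]$ with
\[
\int_0^t\max_j\lambda_j(t')\,dt'\le\ell .
\]
\end{thm}

The choice $\theta=\frac1{2N-1}$ asks the least of the trace. If there are no nontrivial resonances, for instance if $m=1$ or $\max_j\lambda_j<2\min_j\lambda_j$, we may take $N=\theta=1$. Then $a$ and $R$ need only be absolutely continuous.

\begin{rmk}
The choice $\theta=0$ already contains \cite[Theorem 2.5]{Str17}. There $P=\frac1x\int_0^{\epsilon_2}e^{-w/x}b(t,w,y,z)\,dw$ with $b$ a polynomial in $y$, $a\in C^2$, and $R\in C^1$. Restrict $y$ and $z$ to bounded neighborhoods of the values which occur, and integrate by parts. This gives our form of $P$, with $P_0=b|_{w=0}$, $K=\partial_wb$, and a boundary term which goes into $G$. The hypotheses of \cite{Str17} imply (i)--(iii), and any large $N$ may be used.
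\end{rmk}

\subsection{Sharpness}
\begin{thm}\label{ThmSharp}
For each $N\ge1$ there is an equation \eqref{EqnMain}, with $G=0$ and with $P_0,K$ polynomials in $(y,z)$ with $C^\infty$ coefficients, which has two solutions on $[0,1]^2$ such that:
\begin{itemize}
\item They have the same initial value, but their traces differ in every neighborhood of $t=0$.
\item Their traces are in $C^s$, and hence in $W^{s,1}$, for every $s<2-\frac1{2N-1}$.
\item Their traces satisfy Definition \ref{DefnAdmissible}(b), with $R\in C^\infty$ and $\Lambda$ constant.
\end{itemize}
For $N=1$ the equation is scalar. For $N\ge2$ we have $m=N+3$ and $K=0$.
\end{thm}

\section{Inverse problems and past work}
Theorem \ref{ThmUnique} says that the inverse problem of finding $a$ from $f(0,\cdot)$ has at most one admissible answer. The closest earlier result is \cite[Theorem 2.5]{Str17}. In Section 3.2 of that paper, Street suggests that the hypothesis $a\in C^2$ can be weakened, and that doing so in general would take new ideas. Theorems \ref{ThmUnique} and \ref{ThmSharp} show how far it can be weakened. Theorem \ref{ThmStable} corresponds to \cite[Theorem 2.10]{Str17}, where $\ell$ is further cut off at a small constant depending on the $C^2$ norms of the traces. That theorem is stated with $\max_j\int_0^t\lambda_j$, which agrees with our integral when one eigenvalue is the largest throughout.

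The passage to a transport equation goes back to Simon's proof \cite{Sim99} of the Borg--Mar\v{c}enko theorem, which corresponds to $P=y+x^2y^2$. For the Riccati equations of spectral theory, an underlying linear equation gives uniqueness for much rougher coefficients than ours; see \cite{Sim99,Ben01,EGNT}. So the exponent in Theorem \ref{ThmSharp} is optimal for the class of equations with a given $N$, and individual equations may do better. We do not know whether \eqref{EqnScalar} always has uniqueness for continuous traces.

Recently Street \cite{Str26} gave a smooth $M>0$ for which $x\partial_tg=M(t,x)g-M(t,0)g(t,0)$ has a nonzero smooth solution with $g(0,x)=0$. Thus the Laplace structure in $x$ cannot be dropped. Our examples retain that structure, and uniqueness fails because of the trace alone. In \cite{Str26} Street also anticipates that uniqueness for \eqref{EqnScalar} extends to analytic $P$, which Theorem \ref{ThmUnique} confirms, and he leaves open the case of smooth $P$. We do not settle that case. For systems, his example shows that smoothness in $y$ is not enough: extend $M$ smoothly, take $P(t,y)=(\kappa y_1,M(t,\kappa(y_1-t))y_2)$ with $\kappa$ large, and compare the solutions $(t+x/\kappa,g)$ and $(t+x/\kappa,0)$.

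The normal form in Lemma \ref{LemmaNormal} is a version of Brushlinskaya's theorem \cite{Bru71}, which extends the Poincar\'e--Dulac theorem to families. We prove it by the implicit function theorem, in the manner of Meyer \cite{Mey75}. The plan of Section \ref{SectionSharp}, in which an oscillation is handed along a sequence of shrinking time intervals, is familiar from counterexamples for the Cauchy problem \cite{Pli63,CJS87}.

\section{Convolution}
Let $X^0=L^1(\R)$, let $X^s=W^{s,1}(\R)=B^s_{1,1}(\R)$ for $0<s<1$, and let $X^1=BV(\R)$. The norm $\|\cdot\|_s$ is the $L^1$ norm, plus the seminorm above if $0<s<1$, or plus the total variation if $s=1$. We use some standard facts; see \cite{BL76,Leo17}.
\begin{itemize}
\item The spaces decrease as $s$ increases. Their norms are translation invariant and lower semicontinuous on $L^1$, so Minkowski's inequality holds for integrals which converge in $L^1$.
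\item $X^s=(X^0,X^1)_{s,1}$ for $0<s<1$. Hence $\|u\|_s\lesssim\|u\|_0^{1-s}\|u\|_1^s$. Also, composition with a bi-Lipschitz homeomorphism, and multiplication by a bounded function of finite variation, are bounded on each $X^s$. In particular, multiplication by $1_J$ is bounded uniformly in the interval $J$.
\item The extension by zero of a function in $W^{s,1}(J)$, $0\le s\le1$, lies in $X^s$.
\end{itemize}

\begin{lemma}\label{LemmaConv}
Let $s,s'\in[0,1]$.
\begin{enumerate}[(a)]
\item If $s+s'\le1$, then $\|u*v\|_{s+s'}\lesssim\|u\|_s\|v\|_{s'}$.
\item If $s+s'\ge1$, then $\|\partial_w(u*v)\|_{s+s'-1}\lesssim\|u\|_s\|v\|_{s'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Convolution with a finite measure is bounded on every $X^s$. This proves (a) when one exponent is $0$, and (b) when one exponent is $1$. In all other cases $0<s,s'<1$. If $\Delta_j$ are Littlewood--Paley projections and $\tilde\Delta_j$ are slightly wider ones, then $\Delta_j(u*v)=\Delta_ju*\tilde\Delta_jv$. Therefore $u*v\in B^{s+s'}_{1,1}$, with norm $\lesssim\|u\|_s\|v\|_{s'}$. Since $B^1_{1,1}\subset W^{1,1}$, both claims follow.
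\end{proof}

Let $\sA^s$ be the space of measures $c\delta+u$, where $c\in\R$, $\delta$ is the unit mass at $0$, and $u\in X^s$ is supported in $[0,\infty)$. We put $\|c\delta+u\|_s=|c|+\|u\|_s$ and identify $c$ with $c\delta$. Then $\sA^0$ is a Banach algebra under convolution, it acts boundedly on each $X^s$, and
\begin{equation}\label{EqnTame}
\|u*v\|_s\le\|u\|_0\|v\|_s+\|u\|_s\|v\|_0,\quad u,v\in\sA^s.
\end{equation}
The Laplace transform $\sL u(x)=\int_{[0,\infty)}e^{-w/x}\,u(dw)$ is injective, takes convolutions to products, and satisfies $|\sL u|\le\|u\|_0$. It takes the distributional derivative on $\R$ to multiplication by $1/x$.

\subsection{Power Series}
For a series $Z(y)=\sum_\alpha Z_\alpha y^\alpha$ with coefficients in $\sA^0$, and for $u\in(\sA^0)^m$, write
\[
Z[u]=\sum_\alpha Z_\alpha*u^{*\alpha},\qquad \sL Z(y)=\sum_\alpha(\sL Z_\alpha)y^\alpha,
\]
where $u^{*\alpha}$ is the convolution monomial. Thus $\sL(Z[u])=\sL Z(\sL u)$. Vectors and matrices are treated entrywise.

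\begin{lemma}\label{LemmaSeries}
Fix $s\in[0,1]$ and $\varrho,M'>0$. Give the set of $u\in(\sA^s)^m$ with $\|u_j\|_0\le\varrho/2$ and $\|u_j\|_s\le M'$ the metric of $(\sA^s)^m$. On this set $u\mapsto Z[u]$ is bounded and Lipschitz, with constants $\lesssim M$, as a map:
\begin{enumerate}[(a)]
\item into $\sA^s$, if $Z_\alpha\in\sA^s$ and $\|Z_\alpha\|_s\le M\varrho^{-|\alpha|}$;
\item into $X^1$, if $Z_\alpha\in X^1$ and $\|Z_\alpha\|_1\le M\varrho^{-|\alpha|}$;
\item into $X^{\min\{2s,1\}}$, if we restrict to $u\in(X^s)^m$, and the $Z_\alpha$ are scalars with $|Z_\alpha|\le M\varrho^{-|\alpha|}$ which vanish for $|\alpha|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand differences of monomials as telescoping sums. For (a), apply \eqref{EqnTame} repeatedly. For (b), measure $Z_\alpha$ in $X^1$. For (c), apply Lemma \ref{LemmaConv}(a) to two of the factors. Measure all other factors in $\sA^0$. Each resulting series is dominated by a multiple of $M\sum_\alpha(1+|\alpha|)^22^{-|\alpha|}$.
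\end{proof}

\subsection{Smoothing}
Let $\lambda_j\in W^{1,1}([0,T_0])$ be positive, and put $\phi_j(t)=\int_0^t\lambda_j$. Given $T\le T_0$, $t_0\in\{0,T\}$, and $F\in L^1([0,T];X^0)$, define
\[
\sD_jF(t,w)=\int_{t_0}^tF(t',w+\phi_j(t)-\phi_j(t'))\,dt'.
\]
Then $\sD_jF\in C([0,T];X^0)$ and
\begin{equation}\label{EqnMink}
\sup_t\|\sD_jF(t)\|_s\le\int_0^T\|F(t)\|_s\,dt.
\end{equation}

\begin{lemma}\label{LemmaSmooth}
Let $c\in W^{s',1}([0,T_0])$, $0\le s'\le1$.
\begin{enumerate}[(a)]
\item Suppose $\dot\phi\in W^{1,1}([0,T_0])$ has no zeros. Then the push-forward $\phi_*(1_Jc\,dt)$ is bounded in $X^{s'}$, uniformly in the interval $J\subseteq[0,T_0]$.
\item Suppose $\lambda_i-\lambda_k$ has no zeros, and $0\le s\le1-s'$. Then, uniformly in $T$,
\[
\sup_t\|\sD_i(c\,\sD_kF)(t)\|_{s+s'}\lesssim\int_0^T\|F(t)\|_s\,dt.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The push-forward has density $(1_Jc/|\dot\phi|)\circ\phi^{-1}$, which gives (a). By Fubini's theorem,
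\[
\sD_i(c\,\sD_kF)(t,w)=\int_{t_0}^t\int_{t''}^tc(t')F\big(t'',w+\phi_i(t)-\phi_k(t'')-(\phi_i-\phi_k)(t')\big)\,dt'\,dt''.
\]
Up to sign and translation, the inner integral is the convolution of $F(t'')$ with a push-forward as in (a), for $\phi=\phi_i-\phi_k$. Now use Lemma \ref{LemmaConv}(a).
\end{proof}

\section{Ordinary Differential Equations}
In this section and the next, $a$ is a fixed admissible function, and $R,\Lambda$ are as in Definition \ref{DefnAdmissible}.

\subsection{Solutions with the Same Trace}
\begin{lemma}\label{LemmaCompare}
Let $\gamma>0$. Suppose $f,g\in C([0,T]\times[0,\epsilon_0];V)$ both have trace $a$, and both satisfy \eqref{EqnMain} with $G$ replaced by an error $O(e^{-\gamma/x})$, uniform in $t$.
\begin{enumerate}[(a)]
\item If $T>0$, then $f(0,x)-g(0,x)=O(e^{-c/x})$.
\item If $f(0,x)-g(0,x)=O(e^{-\gamma/x})$ and $\gamma>\int_0^T\max_j\lambda_j$, then $f(T,x)-g(T,x)=O(e^{-c/x})$.
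\end{enumerate}
\end{lemma}
\begin{proof}
By the mean value theorem, $h=R(f-g)$ satisfies
\[
\partial_th=x^{-1}(\Lambda+o(1))h+\dot RR^{-1}h+O(e^{-\gamma/x})
\]
as $x\downarrow0$, uniformly in $t$. So for any $\eta>0$, all small $x$, and almost every $t$,
\[
\Big(\frac{\min_j\lambda_j-\eta}{x}-\|\dot RR^{-1}\|\Big)|h|-Ce^{-\gamma/x}\le\partial_t|h|\le\Big(\frac{\max_j\lambda_j+\eta}{x}+\|\dot RR^{-1}\|\Big)|h|+Ce^{-\gamma/x}.
\]
Since $h$ is bounded and $\dot RR^{-1}\in L^1$, integrating the first inequality backward from $T$ gives (a). Integrating the second forward from $0$ gives (b).
\end{proof}

\subsection{A Normal Form}
Put $\mu_i=\lambda_i(0)$. A monomial $\rho^\alpha e_i$ with $|\alpha|\ge2$ is \emph{resonant} if $\alpha\cdot\mu=\mu_i$. Define
\[
n_i=\max\{|\alpha|:\alpha\in\N^m,\ \alpha\cdot\mu=\mu_i\}\in\{1,\ldots,N\}.
\]
In a relation $\alpha\cdot\mu=\mu_i$ we may replace each $\mu_j$ by its longest representation, so $\sum_j\alpha_jn_j\le n_i$. In particular,
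\begin{equation}\label{EqnWeights}
n_j+n_k\le n_i\quad\text{whenever $\rho^\alpha e_i$ is resonant and $\rho_j\rho_k$ divides $\rho^\alpha$.}
\end{equation}
If $n_i\ne n_k$ then $\mu_i\ne\mu_k$, and so $\lambda_i-\lambda_k$ has no zeros near $t=0$. We will use the exponents
\[
\sigma=1-N\theta,\qquad s_i=1-n_i\theta,\qquad p_i=(N-n_i)\theta.
\]
The restriction $\theta\le\frac1{2N-1}$ says exactly that $\beta\le\sigma$. Thus
\begin{equation}\label{EqnExponents}
0\le p_i\le\beta\le\sigma\le s_i\le1-\theta=\sigma+\beta\le2\sigma.
\end{equation}

\begin{lemma}\label{LemmaNormal}
There are $T_0>0$ and maps $\psi(t,\rho)$, $\sN(t,\rho)$ with the following properties. Both are $W^{1,1}$ in $t\in[0,T_0]$, with values in the bounded holomorphic maps on a fixed polydisc about $\rho=0$, and both have real Taylor coefficients. We have $\psi=O(|\rho|^2)$, and $\sN(t,\cdot)$ is a linear combination of resonant monomials. Finally, $\Psi:=R^{-1}(\rho+\psi)$ satisfies
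\begin{equation}\label{EqnConj}
P_0(t,a+\Psi,a)-P_0(t,a,a)=d_\rho\Psi\,(\Lambda\rho+\sN).
\end{equation}
\end{lemma}
\begin{proof}
For $l=1,2$, let $\sO_l$ be the space of real series $\sum_i\sum_{|\alpha|\ge2}c_{\alpha,i}\rho^\alpha e_i$ with finite norm $\sum|c_{\alpha,i}|l^{|\alpha|}$. Let $\sO'$ be the space of such series with no resonant terms and finite norm $\sum|\alpha||c_{\alpha,i}|$. Let $\sO''$ be the finite dimensional span of the resonant monomials. Consider
\[
\Xi(\psi,\sN;\Lambda,Q)=d\psi\,\Lambda\rho-\Lambda\psi+\sN+d\psi\,\sN-Q(\rho+\psi),
\]
where $\psi\in\sO'$ has norm less than $1$, $\sN\in\sO''$, $\Lambda$ is diagonal, and $Q\in\sO_2$. Absolutely convergent power series form a Banach algebra, so $\Xi$ is an analytic map into $\sO_1$. It vanishes at $(0,0;\Lambda(0),0)$. Its derivative there with respect to $(\psi,\sN)$ is the identity on resonant monomials, and multiplies every other $\rho^\alpha e_i$ by $\alpha\cdot\mu-\mu_i$. Because the $\mu_j$ are positive, these multipliers have size $\approx|\alpha|$. So the derivative is an isomorphism $\sO'\times\sO''\to\sO_1$. By the implicit function theorem, $\Xi=0$ has a solution $(\psi,\sN)$ depending smoothly on $(\Lambda,Q)$ near $(\Lambda(0),0)$.

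Apply this with $\Lambda=\Lambda(t)$ and
\[
Q(t,\rho)=\epsilon^{-1}R\big(P_0(t,a+\epsilon R^{-1}\rho,a)-P_0(t,a,a)\big)-\Lambda(t)\rho.
\]
By (i) and Cauchy's estimates, $Q$ is a $W^{1,1}$ curve in $\sO_2$ with $\sup_t\|Q(t)\|_{\sO_2}=O(\epsilon)$. Take $\epsilon$ and $T_0$ small. After the substitution $\rho\mapsto\rho/\epsilon$, and the corresponding rescaling of $\psi$ and $\sN$, the equation $\Xi=0$ becomes \eqref{EqnConj}.
\end{proof}

Let $\Phi(t,r)=R(t)r+O(|r|^2)$ be the local inverse of $\Psi(t,\cdot)$. It is continuous in $t$, and holomorphic and bounded on a fixed polydisc.

From here through the proof of Proposition \ref{PropLocal}, \emph{we assume that $K$ vanishes near $w=\epsilon_2$}, and we extend it by zero. Multiplying $K$ by a cutoff in $w$ achieves this, and changes the right side of \eqref{EqnMain} by $O(e^{-c/x})$. Proposition \ref{PropLocal} allows such errors, so it will hold without this assumption.

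\begin{lemma}\label{LemmaChart}
Fix $x>0$. An absolutely continuous function $y(t)$ with values near $a(t)$ satisfies
\[
x\dot y=P(t,x,y,a)-P_0(t,a,a)+E(t)
\]
if and only if $\rho=\Phi(t,y-a)$ satisfies
\begin{equation}\label{EqnChart}
x\dot\rho=\Lambda\rho+\sN(t,\rho)+x\big(v(t)+B(t)\rho+\sL Z(t,\rho)\big)+d_r\Phi(t,y-a)E(t).
\end{equation}
Here $v\in W^{1-\theta,1}$, $B\in W^{\beta,1}$, and $Z=Z^0+Z^1$ are independent of $x$, $y$, and $E$. The coefficients $Z^0_\alpha(t)$ lie in $\R^m$ and vanish for $|\alpha|\le1$. The coefficients $Z^1_\alpha(t)$ lie in $(X^1)^m$. For some $\varrho>0$ and some $\omega\in L^1([0,T_0])$ with $\omega\ge1+\|B\|$,
\[
|Z_\alpha^0(t)|+\|Z^1_\alpha(t)\|_1\le\omega(t)\varrho^{-|\alpha|}.
\]
\end{lemma}
\begin{proof}
Integration by parts gives $P=P_0+xK|_{w=0}+x\sL(1_{w>0}\partial_wK)$. Substituting $y=a+\Psi(t,\rho)$ and using \eqref{EqnConj}, we obtain \eqref{EqnChart} with
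\begin{align*}
v+B\rho+Z^0&=(d_\rho\Psi)^{-1}\big(K(t,0,a+\Psi,a)-\dot a-\partial_t\Psi\big),\\
Z^1&=(d_\rho\Psi)^{-1}1_{w>0}\,\partial_wK(t,w,a+\Psi,a).
\end{align*}
The bounds on $Z$ follow from (ii) and Cauchy's estimates. If $\psi_2$ is the quadratic part of $\psi$, then
\[
v=R\,(K(t,0,a,a)-\dot a),\qquad B\rho=\dot RR^{-1}\rho+R\,d_yK(t,0,a,a)R^{-1}\rho-d_\rho\psi_2(t,\rho)v.
\]
Multiplication by a $W^{1,1}$ function preserves $W^{s,1}$ for $0\le s\le1$, so $v$ and $B$ have the stated regularity.
\end{proof}

\section{Existence}
We next construct, for a short time, a solution with trace $a$ which is exactly a Laplace transform.

\begin{prop}\label{PropExist}
Let $\epsilon>0$. For all small $T>0$ there is $r\in C([0,T];X^0)^m$, supported in $w\ge0$, with
\[
\sup_t\|r(t)\|_0\le\epsilon,\qquad\sup_t\|(R(t)r(t))_i\|_{s_i}<\infty\quad(1\le i\le m),
\]
such that $a+\sL r$ is continuous on $[0,T]\times[0,\epsilon_0]$, has trace $a$, and solves \eqref{EqnMain} with $G=0$.
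\end{prop}
\begin{proof}
We use the operators $\sD_i$ with $t_0=T$. Let $\rho_i^0(t)$ be the push-forward of $-1_{[t,T]}v_i\,dt'$ by $t'\mapsto\phi_i(t')-\phi_i(t)$. By Lemma \ref{LemmaSmooth}(a) it is bounded in $X^{1-\theta}$, uniformly in $t$ and $T$. Also $\|\rho_i^0(t)\|_0\le\int_0^T|v_i|$. Given $F\in L^1([0,T];X^0)^m$ supported in $w\ge0$, put $\rho_i=\rho_i^0+\sD_iF_i$. Then
\[
\partial_t\sL\rho=x^{-1}\Lambda\sL\rho+v+\sL F.
\]
So $\sL\rho$ solves \eqref{EqnChart} with $E=0$, provided $F$ is a fixed point of
\[
\sT F:=\partial_w\sN[\rho]+B\rho+Z[\rho].
\]
For $\eta\in(0,1)$ to be chosen, we work in the Banach space defined by the norm
\[
\|F\|_*=\sum_i\Big(\int_0^T\|F_i(t)\|_\sigma\,dt+\eta\sup_t\|\sD_iF_i(t)\|_{s_i}\Big).
\]
Fix a small $\epsilon'>0$. On the ball $\|F\|_*\le\epsilon'$, and for small $T$, we have $\|\rho_i(t)\|_0\le2\epsilon'$ and $\|\rho_i(t)\|_{s_i}\le C_\eta$. Split $\sT F=F'+F''$, where
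\[
F_i''=\sum_{k:\,n_k>n_i}B_{ik}\sD_kF_k.
\]

We claim that $F\mapsto F_i'(t)\in X^{s_i}$ is bounded and Lipschitz on the ball, with constants $C_\eta\omega(t)$. In a resonant monomial, or in a term of the telescoped difference of two of them, apply Lemma \ref{LemmaConv}(b) to two factors with indices $j,k$, and measure the others in $X^0$. This suffices because $s_j+s_k-1=1-(n_j+n_k)\theta\ge s_i$, by \eqref{EqnWeights}. The term $Z[\rho]$ is controlled in $X^{1-\theta}$ by Lemma \ref{LemmaSeries}(b),(c) with $s=\sigma$, in view of \eqref{EqnExponents}. The remaining terms are $B_{ik}\rho_k^0$, which lies in $X^{1-\theta}$, and $B_{ik}\sD_kF_k$ with $s_k\ge s_i$. This proves the claim. By \eqref{EqnMink}, $F\mapsto F'$ has bound and Lipschitz constant at most $C_\eta\int_0^T\omega$ in the norm $\|\cdot\|_*$.

For the linear map $F\mapsto F''$, we use \eqref{EqnMink} on the first part of the norm. On the second part we use Lemma \ref{LemmaSmooth}(b) with $s=\sigma$ and $s'=\beta$, recalling that $\sigma+\beta\ge s_i$. We get
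\[
\|F''\|_*\le C\Big(\int_0^T\omega+\eta\Big)\|F\|_*,
\]
with $C$ independent of $\eta$ and $T$. Choosing first $\eta$ and then $T$ small, we see that $\sT$ is a contraction of the ball into itself.

Take its fixed point and set $r=\Psi[\rho]$, so that $Rr=\rho+\psi[\rho]$. If $\epsilon'$ is small, Lemma \ref{LemmaSeries} gives the stated bounds. The set $\{r(t)\}$ is compact in $L^1$, so $\sL r\to0$ as $x\downarrow0$, uniformly in $t$. The equation holds by Lemma \ref{LemmaChart}.
\end{proof}

\section{Uniqueness}
\subsection{A Local Uniqueness Result}
\begin{prop}\label{PropLocal}
Let $f_1,f_2$ be continuous, have admissible traces $a_1,a_2$, and satisfy \eqref{EqnMain} with $G$ replaced by errors $O(e^{-c/x})$, uniform in $t$. If $f_1(0,x)-f_2(0,x)=O(e^{-c/x})$, then $a_1=a_2$ near $t=0$.
\end{prop}

We will use the following fact \cite[Lemma A.2.1]{Sim99}: if $u\in L^1([0,c])$ and $\int_0^ce^{-w/x}u(w)\,dw=O(e^{-c/x})$ as $x\downarrow0$, with the same $c$ in both places, then $u=0$ on $[0,c]$.

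\begin{proof}
Put $b=a_2-a_1$, so that $b(0)=0$. Let $\sM_k,R_k,\Lambda_k$ belong to $a_k$. Since $\sM_1(0)=\sM_2(0)$, we may permute the rows of $R_2$ so that $\Lambda_1(0)=\Lambda_2(0)$. The two traces then have the same $\mu_i$ and $n_i$. The objects $\Lambda,\phi_i,\Phi,\sN,B,Z,\omega$ will always be those of $a_1$.

Apply Proposition \ref{PropExist} to $a_1$ and $a_2$, obtaining $r_1$ and $r_2$. We take $\epsilon$ and $T$ so small that Lemma \ref{LemmaSeries} applies to all the series below. Define
\[
\tilde r=b\delta+r_2,\qquad\rho=\Phi[r_1],\qquad\tilde\rho=\Phi[\tilde r],\qquad u=1_{[0,\infty)}*(\tilde\rho-\rho).
\]
Then $\partial_wu=\tilde\rho-\rho$, so $u(t)$ is bounded and has finite variation, uniformly in $t$. Lemma \ref{LemmaCompare}(a) and the hypothesis give $\sL(\tilde r(0)-r_1(0))=O(e^{-c/x})$. Hence $\sL u(0)=O(e^{-c/x})$, and $u(0,w)=0$ for small $w$.

Fix $\Gamma\ge\max_{j,t}\lambda_j(t)$. Let $\tau\in(0,T)$ be so small that $u(0,w)=0$ for $w<\Gamma\tau$, and let $\chi(t,w)$ be the indicator function of the triangle
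\[
0\le t\le\tau,\qquad0\le w<\Gamma(\tau-t).
\]
Below, implicit constants are independent of $\tau$ and of $t\in[0,\tau]$, and $o(1)$ refers to $\tau\downarrow0$. Set
\[
E_u=\sum_i\sup_{t\le\tau}\|\chi u_i(t)\|_{p_i},\qquad E_b=\int_0^\tau|b(t)|\,dt.
\]
Both are finite. We will show that they vanish for small $\tau$.

\medskip
\noindent\emph{Step 1: the equation for $u$.} The function $y=a_1+\sL\tilde r=a_2+\sL r_2$ satisfies the first equation of Lemma \ref{LemmaChart}, with $a=a_1$ and $E=\sL\sE$, where
\begin{align*}
\sE&=\big(P_0(t,a_1,a_1)-P_0(t,a_2,a_1)\big)\delta+\Theta[r_2],\\
\Theta(r)&=\Big[\big(P_0(t,a_2+r,z)-P_0(t,a_2,z)\big)\delta+K(t,\cdot,a_2+r,z)\Big]_{z=a_1}^{z=a_2}.
\end{align*}
We subtract the equations \eqref{EqnChart} for $\sL\tilde\rho$ and $\sL\rho$. Since $\sL u=x\sL(\tilde\rho-\rho)$, the result is
\begin{equation}\label{EqnDiff}
\partial_t\sL u=x^{-1}\Lambda\sL u+\sL\Big(Bu+d_r\Phi[\tilde r]*\sE+\sN[\tilde\rho]-\sN[\rho]+W*u\Big),
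\end{equation}
where $W=\int_0^1d_\rho Z[\rho+s(\tilde\rho-\rho)]\,ds$.

Call a family $e(t)\in\sA^\beta$ \emph{negligible} if $\|e(t)\|_\beta\lesssim|b(t)|$ and the mass of $|e(t)|$ on $[0,\Gamma\tau]$ is $o(1)|b(t)|$. Convolution with a bounded family in $\sA^\beta$ preserves this property. The families $r_2$, $\tilde r$, and $\tilde\rho-\rho$ are bounded in $\sA^\sigma\subseteq\sA^\beta$. They are continuous in $t$ with values in $\sA^0$, and have no atom when $t=0$. So their mass on $[0,\Gamma\tau]$ is $o(1)$. Consequently, convolving any of them with a family which is $O(|b|)$ in $\sA^\beta$ gives a negligible family.

\medskip
\noindent\emph{Step 2: the forcing term.} By (i), (iii), and Cauchy's estimates, $\|\Theta_\alpha\|_\beta\lesssim|b|\varrho^{-|\alpha|}$ for some $\varrho>0$. Factor a component of $r_2$ out of each nonconstant monomial. Then Lemma \ref{LemmaSeries}(a) shows that $\Theta[r_2]-\Theta(0)$ is negligible. So is $\Theta(0)$, since it is a function bounded by $C|b|$. In the same way, $(d_r\Phi[\tilde r]-R_1\delta)*\sE$ is negligible. Finally, $P_0(t,a_1,a_1)-P_0(t,a_2,a_1)=-\sM_1b+O(|b|^2)$. Therefore
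\[
d_r\Phi[\tilde r]*\sE=-R_1\sM_1b\,\delta+\text{negligible}.
\]

\medskip
\noindent\emph{Step 3: the resonant terms.} By Lemma \ref{LemmaSeries}(c), $\Phi[r_k]-R_1r_k$ is bounded in $X^{1-\theta}$ for $k=1,2$. In particular, $\rho_j$ is bounded in $X^{s_j}$. We claim that
\begin{equation}\label{EqnSplit}
\tilde\rho_j=(\text{bounded in }X^{s_j})+(O(|b|)\text{ in }\sA^\sigma).
\end{equation}
Indeed, $\tilde\rho-\Phi[r_2]$ is $O(|b|)$ in $\sA^\sigma$ by Lemma \ref{LemmaSeries}(a). It remains to consider $R_1r_2=S(R_2r_2)$, where $S=R_1R_2^{-1}$. We have
\[
\Lambda_1S-S\Lambda_2=R_1(\sM_1-\sM_2)R_2^{-1}=O(|b|).
\]
Thus $S_{jk}=O(|b|)$ if $\mu_j\ne\mu_k$, while $s_j=s_k$ if $\mu_j=\mu_k$. This proves \eqref{EqnSplit}.

The $i$th component of $\sN[\tilde\rho]-\sN[\rho]$ is a finite sum of terms $\partial_wu_k*g*q$. Here $g$ is $\rho_j$ or $\tilde\rho_j$, with $n_j+n_k\le n_i$, and $q$ is bounded in $\sA^\beta$. The second part of \eqref{EqnSplit} contributes a negligible term. Now suppose $g$ is bounded in $X^{s_j}$. All factors are supported in $w\ge0$, so
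\[
\chi\,(\partial_wu_k*g*q)=\chi\,\big(\partial_w((\chi u_k)*g)*q\big).
\]
Because $p_k+s_j-1=(N-n_j-n_k)\theta\ge p_i\ge0$, Lemma \ref{LemmaConv}(b) bounds this in $X^{p_i}$ by $CE_u$.

\medskip
\noindent\emph{Step 4: the term $W*u$.} Write $W=W^0\delta+W^1$, with $W^1$ a function. Lemma \ref{LemmaSeries}(a) gives $\|W^1\|_\beta\lesssim\omega$, and hence $\|\chi(W^1*u)\|_\beta\lesssim\omega E_u$. The atom of $\tilde\rho$ is $O(|b|)$, $\rho$ has no atom, and $Z^0$ vanishes to second order. Thus $|W^0|\lesssim\omega|b|$. We claim that
\begin{equation}\label{EqnInterp}
|b(t)|\,\|\chi u(t)\|_\beta\lesssim E_u+E_b.
\end{equation}
This is clear if $\beta=0$. If $\beta>0$, then $0<\theta<1$. The Sobolev embedding gives $\dot b\in L^{1/\theta}$, so $b\in C^{1-\theta}$. Since $b(0)=0$, we have $|b|\ge|b(t)|/2$ on a subinterval of $[0,t]$ of length $\gtrsim|b(t)|^{1/(1-\theta)}$. Hence $|b(t)|\lesssim E_b^{(1-\theta)/(2-\theta)}\lesssim E_b^\beta$, because $2\beta\le1-\theta$. Also $\|\chi u\|_\beta\lesssim\|\chi u\|_0^{1-\beta}\|\chi u\|_1^\beta\lesssim E_u^{1-\beta}$. This proves \eqref{EqnInterp}, and so $\|\chi(W*u)\|_\beta\lesssim\omega\,(E_u+E_b)$.

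\medskip
\noindent\emph{Step 5: conclusion.} We separate the atoms in \eqref{EqnDiff} from the functions. Steps 2--4 give
\begin{equation}\label{EqnFinal}
\partial_t\sL u=x^{-1}\Lambda\sL u-\kappa(t)+\sL H,\qquad H=Bu+H'+H''.
\end{equation}
Here $\kappa=R_1\sM_1b+o(1)|b|$, $H''$ is a negligible family of functions, and $\|\chi H'_i(t)\|_{p_i}\lesssim\omega(t)(E_u+E_b)$. In particular $|b|\lesssim|\kappa|$ for small $\tau$, and
\begin{equation}\label{EqnEH}
E_H:=\sum_i\int_0^\tau\|\chi H_i(t)\|_0\,dt\le o(1)(E_u+E_b).
\end{equation}
Multiply the $i$th component of \eqref{EqnFinal} by $e^{-\phi_i(t)/x}$, integrate in $t$, and invert the Laplace transform. For each $t$ and almost every $w$,
\begin{equation}\label{EqnDuhamel}
u_i(t,w-\phi_i(t))=u_i(0,w)-(\phi_i)_*(1_{[0,t]}\kappa_i\,dt')(w)+\int_0^tH_i(t',w-\phi_i(t'))\,dt'.
\end{equation}
Take $t=\tau$ and $w<\phi_i(\tau)$. Both terms containing $u_i$ vanish. Since $w-\phi_i(t')<\Gamma(\tau-t')$, we may replace $H_i$ by $\chi H_i$. Integrating absolute values in $w$ gives $\int_0^\tau|\kappa_i|\le E_H$, so
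\begin{equation}\label{EqnEb}
E_b\lesssim E_H.
\end{equation}

Now use $\sD_i$ with $t_0=0$. A characteristic followed backward from a point of the triangle stays in the triangle, so $\chi\sD_iF=\chi\sD_i(\chi F)$ for every $F$. Thus \eqref{EqnDuhamel}, for $w>\phi_i(t)$, gives
\[
\chi u_i=\chi\sD_i(\chi H_i).
\]
We estimate this in $X^{p_i}$. If $n_k\le n_i$, then $p_k\ge p_i$. So by \eqref{EqnMink}, the terms $B_{ik}u_k$ with $n_k\le n_i$, together with $H_i'$ and $H_i''$, contribute at most $o(1)E_u+CE_b$. If $n_k>n_i$, then
\[
\chi\sD_i(\chi B_{ik}u_k)=\chi\sD_i\big(B_{ik}\sD_k(\chi H_k)\big).
\]
Lemma \ref{LemmaSmooth}(b), with $s=0$ and $s'=\beta\ge p_i$, bounds this by $CE_H$. Hence $E_u\lesssim E_H+E_b$ for small $\tau$. Combining this with \eqref{EqnEb} and \eqref{EqnEH}, we find $E_u+E_b\le o(1)(E_u+E_b)$. So $E_b=0$ for small $\tau$.
\end{proof}

\subsection{Completion of the Proofs}
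Under the hypotheses of either theorem, $a_1(0)=a_2(0)$. Let $t^*\in[0,\epsilon_1]$ be the largest number such that $a_1=a_2$ on $[0,t^*]$.

\begin{proof}[Proof of Theorem \ref{ThmUnique}]
For each $x>0$, the functions $f_1(\cdot,x)$ and $f_2(\cdot,x)$ solve the same locally Lipschitz initial value problem on $[0,t^*]$. So they agree there. If $t^*<\epsilon_1$, then Proposition \ref{PropLocal}, applied with initial time $t^*$, contradicts the choice of $t^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStable}]
Suppose $t^*<\epsilon_1$ and $\int_0^{t^*}\max_j\lambda_j<\ell$. By Lemma \ref{LemmaCompare}(b), $f_1(t^*,x)-f_2(t^*,x)=O(e^{-c/x})$. Proposition \ref{PropLocal} again gives a contradiction.
\end{proof}

\section{Non-uniqueness}\label{SectionSharp}
Here we prove Theorem \ref{ThmSharp}. The two solutions share a rough background, and their traces differ by a smooth function. The background amplifies an oscillation on a short time interval $I_n$ and delivers it to a later interval $I_{n-1}$. The notation of this section is independent of that of the previous three.

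\subsection{Scales and Frequencies}
Put $\theta=\frac1{2N-1}$, $\nu=\max\{N-1,1\}$, and $J=N+\nu-1$. Note that $(J+1)(1-\theta)=2N-2$ for every $N\ge1$. We choose $L$ large, then $\eta>0$ small, and then $n_*$ large. All scale indices are at least $n_*$. Define $\tau_0,\tau_1$ by
\[
\tau_0+J\tau_1=NL+\nu,\qquad \tau_1=2\tau_0\ \text{ if }N=1,\qquad\tau_1=\tau_0\ \text{ if }N\ge2.
\]
Then $3<\tau_i<3L/4$. With $k=k(n)=\lfloor n^{1/4}\rfloor$, set
\[
t_n=L^{-n},\qquad I_n=[(1-\eta^2)t_n,(1+\eta^2)t_n],\qquad\xi_n=(\nu/N)^ne^{k^7}.
\]
Thus $\log t_n=O(k^4)$ and $\log\xi_n=k^7+O(k^4)$. Fix an even smooth function $\chi\ge0$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $i=0,1$, let
\[
v_n^i(t)=e^{k^6}\xi_n^{\theta-1}\chi\Big(\frac{t-\tau_it_n}{\eta^{1+i}t_n}\Big)\sin\big(\xi_n(t-\tau_it_n)\big),\qquad A_n^i(t)=\int_0^tv_n^i,\qquad A^i=\sum_nA_n^i.
\]
From left to right we meet $I_n$, then its dilate $2I_n=\{2t:t\in I_n\}$, then the supports of the $v_n^i$, and then $I_{n-1}$. Since $v_n^i$ has integral zero, $A^i$ vanishes on every $I_n$. We have $\|\partial^jA_n^i\|_{L^\infty}\lesssim e^{k^6}\xi_n^{\theta-2+j}$ for $j=0,1,2$, where for $j=0$ we integrate by parts. Interpolating and summing in $n$ gives
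\[
A^i\in C^s\quad\text{for every }s<2-\theta.
\]

Let $\omega_n=N\xi_{n+1}-\nu\xi_n$. If $k(n+1)=k(n)$, then $\omega_n=0$, and we put $\varepsilon_n=e^{-k^5}$. Otherwise $\omega_n\ge\xi_n$, and we put $\varepsilon_n=e^{-k^8}$. Define
\[
c_n(t)=\varepsilon_n\chi\Big(\frac{t-t_n}{\eta^2t_n}\Big)\cos(\omega_nt),\qquad c=\sum_nc_n.
\]
For every $j$, the norms $\|c_n\|_{C^j}\lesssim\varepsilon_n(t_n^{-1}+\omega_n)^j$ are summable. So $c\in C^\infty$.

The first lemma rules out unwanted interactions between scales.

\begin{lemma}\label{LemmaGeometry}
Suppose $s\in I_n$, $t\in I_{n'}$, and $Nt+\nu s\in\sum_{j=0}^J\supp v^{i_j}_{\ell_j}$, where every $\ell_j\le n$. Then every $\ell_j=n$, and $n'=n-1$. If $N=1$, then also $i_0\ne i_1$.
\end{lemma}
\begin{proof}
Let $\ell=\min_j\ell_j$. Dividing by $Nt_{\ell-1}$ gives $t/t_{\ell-1}=q+O(1/L)$, where
\[
q=\frac{\#\{j:\ell_j=\ell\}}{2N-1}\ \text{ if }N\ge2,\qquad q=\sum_{j:\,\ell_j=\ell}\frac{i_j+1}3\ \text{ if }N=1.
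\]
The number $q$ lies in a fixed finite subset of $(0,\infty)$, whereas $t/t_{\ell-1}=L^{\ell-1-n'}(1+O(\eta^2))$. This forces $n'=\ell-1$ and $q=1$. So all $\ell_j=\ell$, and $i_0\ne i_1$ if $N=1$. The definition of $\tau_0,\tau_1$ now gives $s=t_\ell(1+O(\eta+L\eta^2))$, whence $n=\ell$.
\end{proof}

The second lemma describes the interaction which remains. Put
\[
\kappa_n=\partial^{2N-2}\big(v_n^0*(v_n^1)^{*J}\big),\qquad\gamma_n=\Big(\frac{e^{-(N-1)k^5}}{(N-1)!}\Big)^2.
\]

\begin{lemma}\label{LemmaOrbit}
There are $\zeta_n\in\C\setminus\{0\}$, with $|\zeta_n|\lesssim e^{-k^9}$, such that the functions $b_n(t)=\re(\zeta_ne^{iN\xi_{n+1}t})$ satisfy
\begin{equation}\label{EqnOrbit}
b_{n-1}(t)=\gamma_n\int\kappa_n(Nt+\nu s)\,c_n(s)b_n(s)\,ds,\qquad t\in I_{n-1},\ n>n_*.
\end{equation}
\end{lemma}
\begin{proof}
For $t\in I_{n-1}$ and $s\in I_n$, the point $w=Nt+\nu s$ lies within $\eta t_n/4$ of $(\tau_0+J\tau_1)t_n$. At such $w$, the convolution defining $\kappa_n$ samples $v_n^0$ only where its cutoff equals $1$. So $\kappa_n(w)=\re(z_ne^{i\xi_nw})$ there, with
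\[
|z_n|=\xi_n^{2N-2}\,e^{k^6}\xi_n^{\theta-1}\Big|\int e^{-i\xi_ns}v_n^1(s)\,ds\Big|^J\approx e^{(J+1)k^6}t_n^J.
\]
Here we used $\xi_nt_n\to\infty$ and $(J+1)(1-\theta)=2N-2$. Thus \eqref{EqnOrbit} holds if $\zeta_{n-1}=T_n\zeta_n$, where $T_n:\C\to\C$ is the real linear map
\[
T_n\zeta=\gamma_nz_n\int e^{i\nu\xi_ns}c_n(s)\,\re(\zeta e^{iN\xi_{n+1}s})\,ds.
\]
Expand the cosine and the real part into exponentials. The frequencies which occur are $0$, $-2\omega_n$, $2N\xi_{n+1}$, and $2\nu\xi_n$. Those which are nonzero are much larger than $1/t_n$ in absolute value. So the integral equals
\[
\varepsilon_n\eta^2t_n\Big(\vartheta_n\bar\zeta\int\chi+o(1)|\zeta|\Big),\qquad n\to\infty,
\]
where $\vartheta_n=\frac12$ if $\omega_n=0$ and $\vartheta_n=\frac14$ otherwise. Since $J\ge1$, we get $|T_n\zeta|\ge\varepsilon_ne^{k^6}|\zeta|$ for $n\ge n_*$. Put $\zeta_{n_*}=1$ and $\zeta_n=T_n^{-1}\zeta_{n-1}$. Among the integers $n$ with $k(n)=j$, one has $\omega_n\ne0$ and at least $4j^3$ have $\omega_n=0$. Hence
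\[
\log|\zeta_n|\le C-\sum_{j<k}4j^3(j^6-j^5)+\sum_{j\le k}j^8\le C'-k^9.\qedhere
\]
\end{proof}

Set $g=\sum_nc_nb_n$. For every $j$,
\begin{equation}\label{EqnSizes}
\|c_nb_n\|_{C^j}\le e^{-k^9+C_jk^7},\qquad\|v_\ell^i\|_{C^j}\le e^{C_jk^7}\quad(\ell\le n).
\end{equation}
In the rest of the section, kernels depending on $(t,w)$ are restricted to $w\ge0$, and $\partial_w$ is the classical derivative there. Write
\[
\sI_\mu F(t,w)=\int_0^tF(s,w+\mu(t-s))\,ds.
\]
Suppose $F$ is smooth with bounded support, and let $H=\sI_\mu F$. Then $h=x^{-1}\sL H$ is continuous up to $x=0$, and integration by parts gives
\begin{equation}\label{EqnDevice}
h(0,x)=0,\quad h(t,0)=H(t,0),\quad h-h(t,0)=\sL\partial_wH,\quad x\partial_th=\mu(h-h(t,0))+\sL F.
\end{equation}

\subsection{A Scalar Equation}
\begin{proof}[Proof of Theorem \ref{ThmSharp} for $N=1$]
Let $A=A^0+A^1$ and $f(t,x)=x^{-1}\int_0^\infty e^{-w/x}A(t+w)\,dw$. Then $f$ is continuous, has trace $A$, and satisfies $x\partial_tf=f-A$. For $t>0$ we have $f-A=\sL r$, where $r(t,w)=\dot A(t+w)$. For $t\in I_n$, $r(t,\cdot)$ involves only the $v_\ell^i$ with $\ell\le n$. Define
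\[
H=\sI_1\big(\tfrac12g\cdot(r*r)\big),\qquad h=x^{-1}\sL H,\qquad b(t)=H(t,0).
\]
By \eqref{EqnSizes}, the contribution of $c_nb_n$ to $g\cdot(r*r)$ has $C^j$ norm at most $e^{-k^9+C_jk^7}$. Hence $H$ is smooth, and each of its derivatives is $O(e^{-k^9/2})$ for $t\in I_n$. Explicitly,
\[
b(t)=\frac12\sum_n\sum_{\ell_0,\ell_1\le n}\sum_{i_0,i_1}\int_0^t(v_{\ell_0}^{i_0}*v_{\ell_1}^{i_1})(t+s)\,c_n(s)b_n(s)\,ds.
\]
Lemmas \ref{LemmaGeometry} and \ref{LemmaOrbit} show that $b=b_n$ on each $I_n$. That is, $cb=g$. Now put
\[
P_0=y+\tfrac12c(t)z(y-z)^2,\qquad K=-\tfrac12c(t)z\,\big((2r+\partial_wH)*\partial_wH\big)(t,w).
\]
By the bounds on $r$ and $H$ for $t\in I_n$, every derivative of $K$ tends to zero as $t\downarrow0$. So $K$ is smooth. It has bounded support in $w$, and we take $\epsilon_2$ beyond this support. Note that $P_0(t,z,z)=z$ and $\sM=1$.

Since $cA=0$, the function $f$ solves \eqref{EqnMain}. The function $f+h$ has trace $A+b$, and $c(A+b)=g$. For this function, $x$ times the right side of \eqref{EqnMain} is
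\[
(f-A)+(h-b)+\tfrac12g\Big((\sL r+\sL\partial_wH)^2-(2\sL r+\sL\partial_wH)\sL\partial_wH\Big)=(f-A)+(h-b)+\tfrac12g(\sL r)^2.
\]
By \eqref{EqnDevice}, this equals $x\partial_t(f+h)$. Thus $f$ and $f+h$ are the required solutions.
\end{proof}

\subsection{Resonant Systems}
\begin{proof}[Proof of Theorem \ref{ThmSharp} for $N\ge2$]
Let $\varphi_n$ be the multiple of $\chi\big(\frac{t-2t_n}{2\eta^2t_n}\big)$ with integral $e^{-k^5}$. It is supported in $2I_n$. The sum $\varphi=\sum_n\varphi_n$ is smooth, and $\int\varphi\le1$. Let $\iota(j)=1$ for $1\le j<N$, and let $\iota(N)=0$. Writing $F^\circ=F-F(t,0)$, consider the following system for $(f_0,\ldots,f_N,p,q)$:
\begin{equation}\label{EqnSystem}
\begin{aligned}
x\partial_tf_i&=f_i^\circ&&(i=0,1),\\
x\partial_tf_j&=jf_j^\circ-\varphi(t)f_{j-1}^\circ f_{\iota(j)}^\circ&&(2\le j\le N),\\
x\partial_tp&=p^\circ+c(t)\,q(t,0)\,f_N^\circ,\\
x\partial_tq&=Nq^\circ+\varphi(t)f_{N-1}^\circ\,p^\circ.
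\end{aligned}
\end{equation}
It has the form \eqref{EqnMain} with $K=G=0$. The matrix $\sM$ is $\diag(1,1,2,\ldots,N,1,N)$, plus the single entry $c(t)q(t,0)$ in the row of $p$ and the column of $f_N$. This entry joins the distinct eigenvalues $1$ and $N$. So $\sM$ is smoothly diagonalizable whenever $q(\cdot,0)$ is smooth. The resonance order is $N$.

For $i=0,1$ and $2\le j\le N$, define
\[
f_i=\frac1x\int_0^\infty e^{-w/x}A^i(t+w)\,dw,\qquad f_j=\frac1x\int_t^\infty e^{-j(s-t)/x}\big(\varphi f_{j-1}^\circ f_{\iota(j)}^\circ\big)(s,x)\,ds.
\]
Since $A^i\in C^1$, we have $f_i^\circ=O(x)$, and inductively $f_j=O(x^j)$ for $j\ge2$. So these functions are continuous, have traces $A^0,A^1,0,\ldots,0$, and satisfy the first two lines of \eqref{EqnSystem}. Adjoining $p=q=0$ gives one solution.

For a tuple of scale indices $\ell=(\ell_1,\ldots,\ell_j)$, $1\le j\le N$, put
\[
W_\ell=\partial^{j-1}\big(v_{\ell_1}^{\iota(1)}*\cdots*v_{\ell_j}^{\iota(j)}\big),\qquad\alpha_{(\ell_1)}(t)=1_{\{t<\tau_0t_{\ell_1}\}},\qquad\alpha_\ell(t)=\int_t^\infty\varphi\,\alpha_{(\ell_1,\ldots,\ell_{j-1})}\alpha_{(\ell_j)}\quad(j\ge2).
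\]
Induction on $j$ shows that, for $t\in I_n\cup2I_n$,
\[
f_j^\circ=\sL r_j,\qquad r_j(t,w)=\sum_{\ell=(\ell_1,\ldots,\ell_j)}\alpha_\ell(t)W_\ell(w+jt).
\]
Here $0\le\alpha_\ell\le1$, only tuples with all entries at most $n$ contribute, and each contributing term is supported in $w>0$. For the same $t$, and for the tuple of length $j$ whose entries all equal $n$,
\begin{equation}\label{EqnAlpha}
\alpha_{(n,\ldots,n)}(t)=\frac1{(j-1)!}\Big(\int_t^\infty\varphi_n\Big)^{j-1}.
\end{equation}
Define
\[
H_1=\sI_1(g\,r_N),\qquad H_2=\sI_N\big(\varphi\cdot(r_{N-1}*\partial_wH_1)\big),\qquad p=x^{-1}\sL H_1,\qquad q=x^{-1}\sL H_2.
\]
The two source terms are linear in $g$. The contribution of $c_nb_n$ vanishes to the left of $I_n$, so it involves only scale indices at most $n$. By \eqref{EqnSizes}, its $C^j$ norm is at most $e^{-k^9+C_jk^7}$. Hence the source terms, and therefore $H_1$ and $H_2$, are smooth with bounded support for $t\in[0,1]$. By \eqref{EqnDevice}, $p$ and $q$ vanish at $t=0$, and they satisfy the last two lines of \eqref{EqnSystem} provided $c\,q(\cdot,0)=g$.

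To verify this identity, we unwind the definitions:
\[
q(t,0)=\sum_{\ell,\ell'}\iint_{0<s<s'<t}g(s)\alpha_\ell(s)\,\varphi(s')\alpha_{\ell'}(s')\,\Big(W_{\ell'}*\big(1_{(s'+\nu s,\infty)}\partial W_\ell\big)\Big)(Nt+\nu s)\,ds\,ds'.
\]
Here $\ell$ has length $N$ and $\ell'$ has length $N-1$. Let $t\in I_{n-1}$. If $s\in I_{n''}$ contributes, then all entries of $\ell$ and $\ell'$ are at most $n''$. So Lemma \ref{LemmaGeometry} shows that $n''=n$ and that all the entries equal $n$. It follows that $s'\in2I_n$. The indicator function then equals $1$ on $\supp W_\ell$, and the convolution equals $\kappa_n$. By \eqref{EqnAlpha}, both $\alpha_\ell(s)$ and $\int\varphi_n\alpha_{\ell'}$ equal $e^{-(N-1)k^5}/(N-1)!$. Thus $q(t,0)$ is the right side of \eqref{EqnOrbit}, which is $b_{n-1}(t)$.

Hence $c\,q(\cdot,0)=g$, and $(f_0,\ldots,f_N,p,q)$ is a second solution with the same initial value. Since $\zeta_n\ne0$, the two traces differ somewhere on each $I_n$.
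\end{proof}

\begin{thebibliography}{EGNT}

\bibitem[Ben01]{Ben01} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem[BL76]{BL76} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[Bru71]{Bru71} N. N. Brushlinskaya, \emph{Finiteness theorem for families of vector fields in the neighborhood of a Poincar\'e-type singularity}, Funct. Anal. Appl. \textbf{5} (1971), 177--181.

\bibitem[CJS87]{CJS87} F. Colombini, E. Jannelli, and S. Spagnolo, \emph{Non-uniqueness in hyperbolic Cauchy problems}, Ann. of Math. (2) \textbf{126} (1987), 495--524.

\bibitem[EGNT]{EGNT} J. Eckhardt, F. Gesztesy, R. Nichols, and G. Teschl, \emph{Inverse spectral theory for Sturm--Liouville operators with distributional potentials}, arXiv:1210.7628.

\bibitem[Leo17]{Leo17} G. Leoni, \emph{A first course in Sobolev spaces}, 2nd ed., American Mathematical Society, 2017.

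\bibitem[Mey75]{Mey75} K. R. Meyer, \emph{The implicit function theorem and analytic differential equations}, Dynamical Systems (Warwick, 1974), Lecture Notes in Math. \textbf{468}, Springer, 1975, 191--208.

\bibitem[Pli63]{Pli63} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

\bibitem[Sim99]{Sim99} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. (2) \textbf{150} (1999), 1029--1057.

\bibitem[Str17]{Str17} B. Street, \emph{Differential equations with a difference quotient}, Electron. J. Differential Equations \textbf{2017}, No. 227, 1--42; arXiv:1509.06631.

\bibitem[Str26]{Str26} B. Street, \emph{Non-uniqueness for a differential equation with a difference quotient}, arXiv:2605.04810 (2026).

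\end{thebibliography}
\end{document}
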